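\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[round,authoryear]{natbib}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\title{A short proof of the existence spectrum of periodic complementary ternary pairs of weight nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Two sequences with entries $0,\pm1$ are periodically complementary when their periodic autocorrelations cancel at all nonzero shifts. Georgiou and Stylianou recently found all lengths at which such a pair can have exactly nine nonzero entries. Their proof combines a finite search with a rigidity theorem and determinant estimates, both established separately for each weight distribution. We show that the search certifies its own completeness. By an elementary argument about lattice points in a cone, a primitive pair with two nonzero components and length greater than $64$ would force a primitive pair of length between $44$ and $64$. The search published in 2010 found none. The existence spectrum and the classification into $96$ primitive classes follow, with no rigidity theorem, no case analysis and no additional computation. The same argument gives a stopping rule at other weights.
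\end{abstract}

\section{Introduction}
A sequence is \emph{ternary} if its entries lie in $\{0,1,-1\}$, and its \emph{weight} counts the nonzero entries. Two ternary sequences $A,B$ of length $n$ are \emph{periodically complementary} if their periodic autocorrelations add to zero at each nonzero shift. We then call $(A,B)$ simply a \emph{pair}. If the components have weights $r\ge s$, the pair has \emph{distribution} $(r,s)$ and weight $r+s$. Pairs of weight nine are the inputs of the two-circulant construction of weighing matrices $W(2n,9)$~\citep{GS1979}. We give a short proof of the theorem that determines their lengths.

The problem was studied by \citet{GK2002}. An exhaustive search by \citet{G2010} classified the distributions $(5,4)$ and $(6,3)$ up to length $400$, and $(7,2)$ up to length $250$. The distribution $(9,0)$ corresponds to circulant weighing matrices and is known at all lengths~\citep{AAMS2008,SS2013}. For the other three distributions it remained possible that new pairs appear beyond the range of the search. \citet{GS2026a} proved that they do not.

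A pair of length $m$ gives a pair of length $tm$ when $t-1$ zeros are placed after every entry. This is \emph{inflation} by the factor $t\ge1$, and the reverse operation is \emph{contraction}.

\begin{definition}\label{def:equivalence}
Two pairs of length $n$ are \emph{equivalent} if they differ by cyclic shifts, reversals and negations of the individual components, and by a multiplication of all positions by one unit modulo $n$. A pair is \emph{primitive} if no cyclic shifts of its components turn it into an inflation by a factor $t>1$.
\end{definition}

The existence criterion is expressed by the sets
\begin{equation}\label{eq:bases}
\begin{aligned}
 D_{54}&=\{5,7,8,11,12,13,17,19,23,29,41,43\},\\
 D_{63}&=\{7,10,11,12,13,15,17,19,23,25,29\},\\
 D_{72}&=\{10,12,13,14,15,19,23,25\},\\
 D_{90}&=\{13,24\}.
\end{aligned}
\end{equation}
The next two statements are the main theorems of \citet{GS2026a}.

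\begin{theorem}\label{thm:spectrum}
Let $(r,s)$ be one of $(5,4)$, $(6,3)$, $(7,2)$, $(9,0)$. There is a pair of length $n$ and distribution $(r,s)$ if and only if some member of $D_{rs}$ divides $n$. There is a pair of length $n$ and weight nine if and only if some member of $D_{54}$ divides $n$.
\end{theorem}

\begin{theorem}\label{thm:generation}
The primitive pairs of weight nine form $96$ equivalence classes. The distributions $(5,4)$, $(6,3)$, $(7,2)$, $(9,0)$ contribute $59$, $20$, $12$, $5$ classes, with greatest lengths $43$, $29$, $28$, $26$. For every $n$, inflation is a bijection from the primitive classes whose lengths divide $n$ to the classes of length $n$.
\end{theorem}

The difficulty in both theorems is to exclude long primitive pairs. The original proof does this by showing that the equations between support differences always have full rank. That requires a rigidity theorem for pairs over the product of a cyclic group with $\Z$, proved by reduction modulo three, character arguments and a case analysis of each distribution. Three determinant estimates then bound the primitive length, and a search covers the bounded range.

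We replace everything before the search by the following statement.

\begin{theorem}\label{thm:window}
Let $r\ge s\ge2$ be integers that are not both squares, and put $N=2^{r+s-3}$. If some primitive pair of distribution $(r,s)$ has length greater than $N$, then some primitive pair of that distribution has length $m$ with
\[
 \tfrac23(N+1)\le m\le N.
\]
\end{theorem}

At weight nine this interval is $44\le m\le64$, and the search shows that it contains no primitive length. The point is that full rank need not be proved in advance. A system of smaller rank has a whole arithmetic progression of primitive lengths, which starts too early and moves in steps too small to miss the interval.

The tools have been used before. Determinants of support-difference equations bound the orders of circulant weighing matrices in \citet{LS2018}. \citet{EJ2024} study homometric sets through linear equations and inequalities for matched distances on a circle. Closest to our argument is \citet[Theorem 14]{GS2026b}, on non-periodic pairs. There each matching of differences defines a cone, whose extreme rays are bounded by total unimodularity. The cone then contains a short pair, and it contains arbitrarily long contracted pairs if its dimension exceeds one. Section~\ref{sec:cone} is a periodic version of that construction. It saves a factor of two by counting rows in each component, as \citet{GS2026a} do for $(5,4)$. The new step is Section~\ref{sec:window}, which places a primitive length in a prescribed interval and so allows the search to take the place of the rigidity theorem.

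\section{Preliminaries on contraction and position vectors}\label{sec:prelim}
Put $C_n=\Z/n\Z$. We identify a sequence $(a_0,\ldots,a_{n-1})$ with $A=\sum_j a_jx^j$ in $\Z[C_n]=\Z[x]/(x^n-1)$, and write $A^*=A(x^{-1})$. Ternary sequences $A,B$ form a pair of weight $w$ exactly when
\begin{equation}\label{eq:norm}
 AA^*+BB^*=w.
\end{equation}
For $w=9$, setting $x=1$ shows that one component has sum $\pm3$. That component has odd weight at least three, so the four distributions in Theorem~\ref{thm:spectrum} are the only ones.

We first record the routine reduction to primitive pairs. For a pair of length $n$, let $g$ be the greatest common divisor of $n$ and all differences between positions of nonzero entries in the same component.

\begin{proposition}\label{prop:contraction}
A pair is primitive if and only if $g=1$. For each distribution, inflation is a bijection from the primitive classes whose lengths divide $n$ to the classes of length $n$.
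\end{proposition}
\begin{proof}
The substitution $x\mapsto x^t$ embeds $\Z[C_m]$ in $\Z[C_{tm}]$, so inflation and contraction preserve~\eqref{eq:norm}. Equivalence preserves $g$, and inflation by $t$ multiplies it by $t$. Shift each nonzero component so that it has a nonzero entry at position zero. The pair is then the inflation by $g$ of a pair whose own gcd is one. This proves the first assertion and surjectivity, and shows that the primitive length must be $n/g$.

Equivalent pairs have equivalent inflations, because every unit modulo a divisor of $n$ lifts to a unit modulo $n$. Conversely, an equivalence between two pairs supported on the subgroup $gC_n$ moves the positions of each nonzero component by a map $j\mapsto\pm uj+c$, where necessarily $c\in gC_n$. It therefore restricts to an equivalence of the contractions.
\end{proof}

From here to the end of Section~\ref{sec:window}, let $r,s,N$ be as in Theorem~\ref{thm:window} and put $w=r+s$. After cyclic shifts, the nonzero entries of $A$ and $B$ occupy positions
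\begin{equation}\label{eq:order}
 0=y_1<y_2<\cdots<y_r<n,\qquad 0=y_{r+1}<y_{r+2}<\cdots<y_w<n.
\end{equation}
We keep their signs fixed and regard the length and the positions as unknowns. They form the \emph{position vector}
\[
 v=(n;\,y_2,\ldots,y_r,\,y_{r+2},\ldots,y_w)\in\R^{w-1}.
\]
The first coordinate of any vector in $\R^{w-1}$ is called its \emph{length}. By Proposition~\ref{prop:contraction}, a pair is primitive exactly when the coordinates of its position vector have gcd one.

The \emph{gaps} are the $w$ linear forms given by differences of consecutive terms in~\eqref{eq:order}, including $n-y_r$ and $n-y_w$. We call a vector \emph{positive} if all its gaps are positive, and \emph{nonnegative} if all its gaps are nonnegative. The coordinates of a nonnegative vector lie between zero and its length.

\section{Short vectors in the cone of a matching}\label{sec:cone}
Fix a pair with position vector $v_0$ and length $n_0$. We describe the cancellations in~\eqref{eq:norm} by homogeneous linear equations.

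An \emph{edge} $e=\{i,j\}$, with $i<j$, joins two nonzero entries of one component. Its sign $\varepsilon_e$ is the product of these entries, and its two \emph{arcs} are the linear forms $y_j-y_i$ and $n-(y_j-y_i)$. Every gap is an arc. For each edge choose an arc $L_e$ with $0<L_e(v_0)\le n_0/2$. Any positive integer vector $v$, of length $n$, defines two ternary sequences with the fixed signs, and these satisfy
\begin{equation}\label{eq:edges}
 AA^*+BB^*=w+\sum_e\varepsilon_e\bigl(x^{L_e(v)}+x^{-L_e(v)}\bigr)
 \quad\text{in }\Z[C_n].
\end{equation}

At $v=v_0$ the sum vanishes. The elements $x^k+x^{-k}$ with $1\le k\le n_0/2$ are linearly independent, so each value of $L_e(v_0)$ is taken by equally many edges of each sign. We may therefore partition the edges into \emph{matches} $\{e,f\}$ with $\varepsilon_e=-\varepsilon_f$ and $L_e(v_0)=L_f(v_0)$. Put
\[
 V=\{v\in\R^{w-1}:L_e(v)=L_f(v)\text{ for every match }\{e,f\}\},
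 \qquad d=\dim V.
\]
Then $v_0\in V$, so $d\ge1$. A match is \emph{crossing} if it has one edge in each component.

\begin{lemma}\label{lem:pairs}
Every positive integer vector in $V$ is the position vector of a pair of distribution $(r,s)$. At least one match is crossing.
\end{lemma}
\begin{proof}
For a positive integer vector in $V$, the two terms of each match cancel in~\eqref{eq:edges}. If no match were crossing, the cancellation would give $AA^*=r$ and $BB^*=s$ separately. Then $r=A(1)^2$ and $s=B(1)^2$ would both be squares.
\end{proof}

The nonnegative vectors of $V$ form a cone. Its extreme rays provide short integer vectors, with a bound that halves for each additional dimension.

\begin{lemma}\label{lem:basis}
The space $V$ has a basis of nonnegative integer vectors of length at most $N/2^{d-1}$.
\end{lemma}
\begin{proof}
The nonnegative vectors of length one in $V$ form a polytope $\Pi$. All vectors of $V$ near $v_0$ are positive, so $\Pi$ spans $V$, and hence so do its vertices. It suffices to show that every vertex $z$ becomes an integer vector on multiplication by a positive integer at most $N/2^{d-1}$.

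Choose $w-1-d$ independent equations $L_e=L_f$ that define $V$. The equation of a crossing match is nontrivial, so we may include one. Within the $(d-1)$-dimensional affine space $V\cap\{n=1\}$, the vertex $z$ is determined by the vanishing of $d-1$ gaps. Setting $n=1$ in these $w-2$ equations gives a nonsingular integer system $Qy=c$ for the other $w-2$ coordinates of $z$. By Cramer's rule, $|\det Q|\,z$ is an integer vector.

Call the coefficient row of $\pm(y_j-y_i)$, with $y_1=y_{r+1}=0$, an \emph{incidence row} of the edge $\{i,j\}$. A gap contributes an incidence row to $Q$, and a match contributes a sum of two. Multilinearity expands $\det Q$ into $2^{w-1-d}$ determinants of incidence rows. Each is $0$ or $\pm1$, by the usual induction: expand along a row with at most one nonzero entry, and if there is no such row, all row sums are zero.

The rows from $A$ are supported on $r-1$ columns and the rows from $B$ on the other $s-1$. A term of the expansion therefore vanishes unless exactly $r-1$ of its rows come from $A$. Switching the edge chosen from the crossing match changes this number by one. At most half of the terms are thus nonzero, and
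\[
 |\det Q|\le2^{w-2-d}=N/2^{d-1}.\qedhere
\]
\end{proof}

\section{An arithmetic progression of primitive lengths}\label{sec:window}
When $d\ge2$, we can add one short vector repeatedly to another and obtain pairs of increasing length. A minimal choice of the two vectors makes all these pairs primitive.

\begin{lemma}\label{lem:progression}
If $d\ge2$, there are integers $1\le a\le b\le N/2$ such that a primitive pair of distribution $(r,s)$ exists at each of the lengths $b+a,\ b+2a,\ b+3a,\ldots$.
\end{lemma}
\begin{proof}
Call $\{p,q\}$ a \emph{frame} if $p,q$ are linearly independent nonnegative integer vectors in $V$, each of length at most $N/2$, and $p+q$ is positive. In that case $\alpha p+\beta q$ is positive for all $\alpha,\beta>0$.

Frames exist. Take the basis $p_1,\ldots,p_d$ of Lemma~\ref{lem:basis}, and put $p=p_1$ and $q=p_2+\cdots+p_d$. Both lengths are at most $(d-1)N/2^{d-1}\le N/2$. A gap vanishing at $p+q$ would vanish at every $p_i$, and hence at $v_0$, which is impossible.

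There are only finitely many frames. Choose one that spans a parallelogram of least area, and let $p,q$ have lengths $a\le b$. Here $a\ge1$ because $p\ne0$. For each integer $j\ge1$, Lemma~\ref{lem:pairs} shows that $q+jp$ is the position vector of a pair of length $b+ja$. Suppose that an integer $t\ge2$ divides all its coordinates. Let $k\in\{0,\ldots,t-1\}$ be the remainder of $j$ modulo $t$. Then
\[
 q'=\frac{q+kp}{t}
\]
is a nonnegative integer vector in $V$ of length at most $(1+k)b/t\le b$, and $p+q'$ is positive. Thus $\{p,q'\}$ is a frame whose area is smaller by the factor $t$, a contradiction. The pair is therefore primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Apply Section~\ref{sec:cone} to a primitive pair of length $n_0>N$. The coordinates of $v_0$ have gcd one. If $d=1$, the vector given by Lemma~\ref{lem:basis} is therefore a positive integer multiple of $v_0$, which forces $n_0\le N$. Hence $d\ge2$, and Lemma~\ref{lem:progression} applies.

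Since $b+a\le N$, there is a largest primitive length $m=b+ja$ with $j\ge1$ and $m\le N$. It satisfies $m\ge2a$ and $m+a\ge N+1$. Consequently $3m\ge2(m+a)\ge2(N+1)$.
\end{proof}

The case $d\ge2$ does occur at other weights. The sequences $1+x^k-x^{2k}$ and $1+x^{2k}$ form a pair of distribution $(3,2)$ whenever $0<2k<n$. Their position vectors $(n;k,2k,2k)$ lie in the plane spanned by $p=(1;0,0,0)$ and $q=(2;1,2,2)$. The vectors $q+jp$ give primitive pairs of every length at least three.

\section{Published classifications and proof of the existence theorem}\label{sec:finite}
We use two earlier results. The first is a finite computation, and says nothing about lengths outside its range.

\begin{proposition}[\citealp{G2010}]\label{prop:search}
For the distributions $(5,4)$, $(6,3)$ and $(7,2)$, the primitive pairs of length at most $64$ have exactly the lengths in Table~\ref{tab:lengths}. They form $59$, $20$ and $12$ equivalence classes, respectively.
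\end{proposition}

The counts at each length are in Tables 2--4 of \citet{G2010}. By Proposition~\ref{prop:contraction}, the primitive counts are obtained by subtracting the classes that come from proper divisors. We quote the data in this primitive form as tabulated by \citet[Table 1]{GS2026a}, who also confirmed them by an independent search up to lengths $64$, $48$ and $64$.

The second result covers a zero component.

\begin{proposition}[\citealp{AAMS2008,SS2013}]\label{prop:scalar}
Primitive pairs of distribution $(9,0)$, that is, proper circulant weighing matrices of weight nine, exist exactly at the lengths $13$, $24$ and $26$. They form five equivalence classes.
\end{proposition}

Theorem~\ref{thm:spectrum} uses only the lengths in these two propositions, and not the numbers of classes.

\begin{table}[htbp]\centering\small
\caption{Primitive lengths from Propositions~\ref{prop:search} and~\ref{prop:scalar}. The sets $D_{rs}$ are listed in~\eqref{eq:bases}.}\label{tab:lengths}
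\begin{tabular}{clrr}\toprule
Distribution&Primitive lengths&Classes&Greatest length\\\midrule
$(5,4)$&$D_{54}\cup\{10,14,15,16,20,21,22,25,28\}$&59&43\\
$(6,3)$&$D_{63}\cup\{20,21\}$&20&29\\
$(7,2)$&$D_{72}\cup\{28\}$&12&28\\
$(9,0)$&$D_{90}\cup\{26\}$&5&26\\\bottomrule
\end{tabular}\end{table}

\begin{proof}[Proof of Theorems~\ref{thm:spectrum} and~\ref{thm:generation}]
Theorem~\ref{thm:window} applies to $(5,4)$, $(6,3)$ and $(7,2)$ with $N=64$. A primitive pair of length greater than $64$ would give a primitive pair of length $m$ with $130/3\le m\le64$, that is, $44\le m\le64$. Proposition~\ref{prop:search} excludes this. Together with Proposition~\ref{prop:scalar}, it follows that Table~\ref{tab:lengths} accounts for all primitive pairs of weight nine. Proposition~\ref{prop:contraction} now gives Theorem~\ref{thm:generation}.

In particular, a pair of distribution $(r,s)$ and length $n$ exists exactly when a length in the corresponding row of the table divides $n$. That row consists of $D_{rs}$ and some multiples of its members, which proves the first assertion of Theorem~\ref{thm:spectrum}. The members of $D_{63}\cup D_{72}\cup D_{90}$ outside $D_{54}$ are $10,14,15,24,25$. Each is divisible by $5$, $7$ or $8$, and the second assertion follows.
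\end{proof}

\begin{remark}\label{rem:48}
For $(6,3)$ one may take $N=48$, so the ranges covered by both independent searches already suffice. Here $B(1)=\pm3$, and the three edges of $B$ have sign $+1$. They are matched to three edges of $A$ of sign $-1$. Edges of sign $-1$ form a bipartite graph, so these three contain no cycle and their incidence rows are independent. All three crossing equations can therefore be included in the proof of Lemma~\ref{lem:basis}. At most three of the eight ways to choose an edge from each give a prescribed number of rows from $A$. Hence $|\det Q|\le\frac38\cdot2^{8-d}=48/2^{d-1}$. Section~\ref{sec:window} applies unchanged and gives the interval $33\le m\le48$, which contains no primitive length of this distribution.
\end{remark}

\section{Conclusion}
The passage from a finite search to all lengths rests on one determinant estimate and one choice of a smallest parallelogram. If the cone of a matching is a ray, its primitive pair has length at most $64$. If it has higher dimension, it contains a primitive pair of length between $44$ and $64$. The search rules out the second alternative, so the full-rank property proved by \citet{GS2026a} becomes a consequence of the finite data.

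The weight nine entered only through those data. For every distribution covered by Theorem~\ref{thm:window}, a search up to length $N=2^{r+s-3}$ is complete as soon as it finds no primitive pair of length at least $\frac23(N+1)$.

\paragraph{Dependence on computation.}
Like the original proof, this proof of Theorems~\ref{thm:spectrum} and~\ref{thm:generation} relies on the exhaustive search at small lengths, which we have not repeated. Theorem~\ref{thm:window} uses no computation. \citet{GS2026a} obtain their intermediate bounds $64$, $48$, $64$ without the search. Here those bounds are obtained only after it, in the sharp form $43$, $29$, $28$.

\end{document}
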